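# An increasing additive process has a Poisson range in only two cases

Claude

*Autonomous unpublished manuscript*

## Abstract

The range of a non-decreasing additive process is shown to be a Poisson point process if and only if the process is a deterministic time change of either a self-similar gamma process or a compound Poisson process with exponential jumps. This removes the hypothesis of self-similarity from a theorem of Pitman and You. The proof rests on a uniqueness theorem: the law of the closed range determines every non-decreasing additive process up to time change. The same method shows that a non-decreasing self-similar additive process has a Markov range only if it is gamma or stable. If self-similarity is retained in the Poisson characterization, then monotonicity can be dropped instead, in any dimension.

## Key words

additive processes, Sato processes, range, Poisson point processes, Markov random sets, size-biased order

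## 1 Introduction

A process $T=(T(s),s\ge0)$ in $\mathbb R^d$ is *additive* if it starts at $0$, has independent increments and càdlàg paths, and is continuous in probability. The zero process is excluded throughout. The process is *self-similar additive* (*SSA*) if also $(T(cs))\overset d=(cT(s))$ for every $c>0$. Other exponents of self-similarity reduce to this one by a power change of time. Write $\mathbb R_+:=(0,\infty)$ and
$$\operatorname{range}(T):=\{T(s):s>0\}\setminus\{0\}.$$
We call this set a *Poisson point process* (*PPP*) if it is countable and its counting measure is Poisson with a $\sigma$-finite intensity. That intensity then has no atoms.

The *SSA gamma process* with parameter $\theta>0$ is the additive process whose value at time $s$ is gamma distributed with shape $\theta$ and rate $1/s$. The following characterization is the starting point of this article.

**Theorem 1.1** (Pitman and You [10, Theorem 1.3]). *The range of a real SSA process $T$ is a PPP on $\mathbb R_+$ with intensity $\theta x^{-1}dx$ if and only if $T(1)$ has a gamma law with shape $\theta$.*

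A compound Poisson process with exponential jumps also has a Poisson range. Since an additive process may use a different Lévy measure at every instant, one might expect many further examples. Our main result is that there are none.

**Theorem 1.2.** *Let $T$ be a non-decreasing additive process. Then $\operatorname{range}(T)$ is a PPP if and only if $T\overset d=Z\circ b$, where $b$ is a continuous non-decreasing map of $[0,\infty)$ onto itself and $Z$ is one of the following:*

- *(I) the SSA gamma process with some parameter $\theta$, in which case the intensity is $\theta x^{-1}dx$;*
- *(II) a compound Poisson process with exponential jumps of some rate $\lambda$, in which case the intensity is $\lambda\,dx$.*

For self-similar processes, the restriction to the half-line can be removed instead.

**Theorem 1.3.** *The range of an SSA process $X$ in $\mathbb R^d$ is a PPP if and only if $X=Zv$ for an SSA gamma process $Z$ and a fixed vector $v\ne0$.*

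Theorem 1.2 comes from general facts about the *closed range* $\mathcal R$ of a non-decreasing additive process $T$, meaning the closure in $[0,\infty)$ of its set of values. Put
$$a(s):=-\log\mathbb Ee^{-T(s)},\qquad \zeta:=a(\infty)\in(0,\infty].$$
The function $a$ is continuous, and $T$ is constant wherever $a$ is. So $T=T^\circ\circ a$ for an additive process $T^\circ$ with lifetime $\zeta$ and $\mathbb Ee^{-T^\circ(s)}=e^{-s}$. Call $T^\circ$ the *standard form* of $T$. Call two processes *equivalent* if their standard forms have the same law.

**Theorem 1.4.** *Two non-decreasing additive processes $T,\tilde T$ have closed ranges with the same law if and only if they are equivalent. If both are SSA, this means that $T\overset d=c\tilde T$ for some $c>0$.*

The last assertion was proved in [10, Theorem 6.1] for SSA processes with no drift and a finite jump rate.

For $t>0$ let
$$G_t:=\sup(\mathcal R\cap[0,t]),\qquad D_t:=\inf(\mathcal R\cap(t,\infty)).$$
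Say that $\mathcal R$ is *Markov* if, for every $t>0$, the sets $\mathcal R\cap[0,t]$ and $\mathcal R\cap[D_t,\infty)$ are conditionally independent given $D_t$. Poisson ranges are Markov, and so are the ranges of subordinators.

Another family is obtained as follows. Let $\lambda_*\in[-\infty,\infty)$, and let $\Pi\neq0$ be a measure on $\mathbb R_+$ with $\int(1\wedge z)e^{-\lambda z}\Pi(dz)<\infty$ for all $\lambda>\lambda_*$. Take Poisson points $(\lambda_i,z_i)$ in $(\lambda_*,\infty)\times\mathbb R_+$ with intensity $ze^{-\lambda z}\,d\lambda\,\Pi(dz)$, and set
$$Y(\lambda):=\sum_i z_i1(\lambda_i\ge\lambda).\tag{1.1}$$
Then $Y(\lambda)$ has no drift and has Lévy measure $e^{-\lambda z}\Pi(dz)$. Letting $\lambda$ decrease from $\infty$ to $\lambda_*$ gives an additive process, which we call a *size-biased process*. For $\Pi(dz)=\theta z^{-1}dz$ and $\lambda_*=0$, the process $Y(1/s)$ is the SSA gamma process.

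**Theorem 1.5.** *Let $T$ be a non-decreasing additive process that either has no drift or is self-similar. Suppose each $T(s)$ either vanishes almost surely or has a density. Then $\mathcal R$ is Markov if and only if $T$ is equivalent to a subordinator or to a size-biased process.*

**Corollary 1.6.** *A non-decreasing SSA process $T$ has a Markov closed range if and only if $T(1)$ is gamma distributed or $\mathbb Ee^{-uT(1)}=e^{-cu^\alpha}$ for some $c>0$ and $0<\alpha\le1$.*

The sections below proceed in this order:

- Section 2 sets up the local characteristics of a process in standard form.
- Section 3 recovers them from the range, even when the starting time is random, and proves Theorem 1.4.
- Section 4 turns the Markov property into an identity for the jump over a level.
- Section 5 proves Theorem 1.2, and shows that it fails without continuity in probability.
- Section 6 proves Theorem 1.5 and its corollary.
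- Section 7 proves Theorem 1.3, independently of Sections 2–6.
- Section 8 discusses earlier work and the cases left open.

## 2 Processes in standard form

In Sections 2–6, unless self-similarity is being used, $T$ is non-decreasing and in standard form. We write $\hat F(u):=\int e^{-ux}F(dx)$ for a measure $F$ on $[0,\infty)$.

### 2.1 Local characteristics

By the Lévy–Itô representation [7, Theorem 16.3], $T$ is the sum of a deterministic drift $\ell_s$ and a Poisson sum of jumps. The normalization $\mathbb Ee^{-T(s)}=e^{-s}$ makes both the drift and the jump intensity absolutely continuous in time. So $\ell_s=\int_0^sd_r\,dr$, the jumps have intensity $dr\,\nu_r(dz)$, and
$$\mathbb Ee^{-uT(s)}=\exp\Big(-\int_0^s\phi_r(u)\,dr\Big),\qquad \phi_r(u):=d_ru+\int(1-e^{-uz})\nu_r(dz),$$
with $\phi_r(1)=1$. If $\zeta<\infty$, extend $T$ by putting $d_r=0$ and $\nu_r=\delta_\infty$ for $r\ge\zeta$. This does not change $\mathcal R$. Each $\phi_r$ is the distribution function of a probability on $[0,1]$, and concavity gives $\phi_r(u)\ge u\wedge1$.

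Let $P_s$ be the law of the closed range of the process with characteristics $(\phi_{s+r},r\ge0)$. These characteristics are encoded by the function
$$\Theta_s(t,u):=\int_s^{s+t}\phi_r(u)\,dr\qquad(t\ge0,\ 0<u\le1),$$
which we identify with its values at rational arguments. The map $s\mapsto\Theta_s$ is continuous.

### 2.2 Times with the same future

Let $[s]$ be the least $s'$ with $\Theta_{s'}=\Theta_s$.

**Lemma 2.1.** *There is $s_0\in[0,\zeta]$ such that $[s]=s$ for $s<s_0$ and, after changing $\phi_r$ on a null set of times, one of the following holds:*

- *(A) $s_0=\infty$;*
- *(B) $r\mapsto\phi_r$ is constant on $[s_0,\infty)$, and $[s]=s_0$ there;*
- *(C) $r\mapsto\phi_r$ has a least period $p>0$ on $[s_0,\infty)$, and there $[s]$ is the point of $[s_0,s_0+p)$ congruent to $s$ modulo $p$.*

*If $\zeta<\infty$, then (B) holds with $s_0=\zeta$.*

**Proof.** Call $h>0$ a period from $s$ if $\Theta_{s+h}=\Theta_s$, that is, if $\phi_{r+h}=\phi_r$ for a.e. $r>s$. Suppose $h$ is a period from $s$ and $h'$ is a period from $s'$. For a.e. $r>s$ and large $n$,
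$$\phi_{r+h'}=\phi_{r+nh+h'}=\phi_{r+nh}=\phi_r.$$
So all times that admit a period admit the same periods. Let $s_0$ be the infimum of these times. If it is finite, it admits the same periods too. They are the positive elements of a closed subgroup of $\mathbb R$, which is $\mathbb R$ or $p\mathbb Z$. The last assertion follows from the way $T$ was extended. ∎

Let $I:=\{[s]:s<\zeta\}$. Let $m$ be Lebesgue measure on $I$, with an additional unit mass at $s_0$ when (B) holds and $s_0\in I$. Writing $q_s$ for the law of $T(s)$, define for $s\in I$
$$U_s:=\begin{cases}q_s& s<s_0,\\ \int_{s_0}^\infty q_r\,dr& s=s_0\text{ in case (B)},\\ \sum_{n\ge0}q_{s+np}& s\ge s_0\text{ in case (C)}.\end{cases}$$
Thus $m(ds)U_s(dx)$ is the image of $1(r<\zeta)\,dr\,q_r(dx)$ under $r\mapsto[r]$. Also $\nu_r=\nu_{[r]}$, and $\hat U_s(u)<\infty$ for all $u>0$.

We shall twice use a form of Cauchy's equation.

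**Lemma 2.2.** *Let $g$ be a measurable real function on $(\ell,\infty)$. Suppose that for every $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that $g(y+\delta)-g(y)$ is a.e. constant on $(\ell+\varepsilon,\infty)$. Then $g$ is a.e. equal to an affine function.*

**Proof.** For $h>0$, the function $g(\cdot+h)-g$ has arbitrarily small periods on each $(\ell+\varepsilon,\infty)$. So it equals a constant $\gamma(h)$ a.e. The function $\gamma$ is additive and measurable, hence linear. Fubini's theorem finishes the proof. ∎

## 3 Recovering the process from its range

Independently of $T$, take a unit rate Poisson sample on $\mathbb R_+$, and give its points independent uniform labels in $(0,1)$. Sample points in the same component of $[0,\infty)\setminus\mathcal R$ form a *block*. Each sample point in $\mathcal R$ is a block by itself.

Let $V_n$ be the infimum of the labels in the $n$th block from the left, and let $V_n:=0$ if there are fewer than $n$ blocks. The sequence $(V_n)$ is a function of $\mathcal R$ and the labelled sample alone.

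**Lemma 3.1.** *The sequence $(V_n)$ can be realized together with the points $\Gamma_1<\Gamma_2<\cdots$ of a unit rate Poisson process so that, given these points, the $V_n$ are independent and*
$$\mathbb P(V_n\le u\mid\Gamma_1,\Gamma_2,\dots)=\phi_{\Gamma_n}(u)\qquad(0<u\le1).$$

**Proof.** Assign to each block the passage time $\sigma(x):=\inf\{s:T(s)>x\}$, where $x$ is any of its points.

The components of the complement of $\mathcal R$ are the jump intervals $(T(r-),T(r))$. Given $T$, they are sampled independently. One of length $z$ contains a label at most $u$ with probability $1-e^{-uz}$. By the marking theorem, the pairs (time, least label) coming from finite jumps form a PPP. Its intensity gives $dr\times[0,u]$ the mass $dr\int(1-e^{-uz})\nu_r(dz)$ for $r<\zeta$. Giving every infinite jump the mark $0$ extends this formula to $r\geq\zeta$, and agrees with the definition of $V_n$.

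The map $\sigma$ sends Lebesgue measure on $\mathcal R$ to the deterministic measure $d_r\,dr$. So the sample points in $\mathcal R$ contribute an independent PPP with intensity $d_r\,dr\,du$.

The superposition gives $dr\times[0,u]$ the mass $\phi_r(u)\,dr$. Since $\phi_r(1)=1$ and $\sigma$ is non-decreasing, the claim follows. ∎

**Theorem 3.2.** *Let $T,\tilde T$ be in standard form, and let $\pi,\tilde\pi$ be probabilities on $[0,\infty)$ such that*
$$\int\pi(ds)P_s=\int\tilde\pi(ds)\tilde P_s.$$
*Then $\Theta_s$ under $\pi$ has the same law as $\tilde\Theta_s$ under $\tilde\pi$. In particular, for a given $T$, the mixture $\int\pi(ds)P_s$ determines the law of $[s]$ under $\pi$.*

**Proof.** Sample from a set with law $\int\pi(ds)P_s$. Fix $u_1,\dots,u_k\in(0,1]$, and put
$$H(r_1,\dots,r_k):=\int\pi(ds)\prod_{i=1}^k\phi_{s+r_i}(u_i)\in[0,1].$$
By Lemma 3.1, for all $n_1,\dots,n_k\ge1$,
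$$\mathbb P(V_{n_1+\dots+n_i}\le u_i,\ 1\le i\le k)=\int_{\mathbb R_+^k}H(y_1,y_1+y_2,\dots,y_1+\dots+y_k)\prod_{i=1}^k\frac{y_i^{n_i-1}e^{-y_i}}{(n_i-1)!}\,dy.$$
These probabilities give all the moments of a finite measure with an exponential moment. So they determine $H$ a.e. on $\{r_1<\dots<r_k\}$. Permuting the $u_i$ determines $H$ a.e. on $\mathbb R_+^k$.

Integration over $\prod_i[0,t_i]$ now determines
$$\int\pi(ds)\prod_{i=1}^k\Theta_s(t_i,u_i).$$
These are all the mixed moments of the bounded variables $\Theta_s(t,u)$, so they determine the law of $\Theta_s$. Finally, $s\mapsto\Theta_s$ is a continuous injection on the interval $\{[s]:s\ge0\}$, and so has a Borel inverse. ∎

**Proof of Theorem 1.4.** Passing to standard form does not change the closed range. Conversely, Theorem 3.2 with $\pi=\tilde\pi=\delta_0$ gives $\Theta_0=\tilde\Theta_0$. So the increments of the standard forms have the same Laplace transforms on $(0,1]$, hence the same laws.

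For equivalent SSA processes, choose $c$ with $\tilde a(c)=a(1)$. Then $T(1)\overset d=\tilde T(c)\overset d=c\tilde T(1)$, and an SSA process is determined in law by its marginal at time 1. ∎

## 4 The jump over a level

### 4.1 A consequence of the Markov property

By the Mecke formula, the mean measure of the bounded components $(x,y)$ of $[0,\infty)\setminus\mathcal R$ is
$$\int_I m(ds)\,U_s(dx)\,\nu_s(dy-x).\tag{4.1}$$
To work with finite measures, put
$$w(x,y):=e^{-x}-e^{-y},\qquad M_s(dx,dy):=w(x,y)U_s(dx)\nu_s(dy-x),\qquad M:=\int_I m(ds)M_s.$$
The components are disjoint, so $M$ has mass at most 1. Write $M(dx,dy)=\rho(dy)B(y,dx)$, where $B(y,\cdot)$ is a probability on $[0,y)$. Let $\rho_s$ be the $y$-marginal of $M_s$.

**Proposition 4.1.** *If $\mathcal R$ is Markov, then for $m$-a.e. $s$,*
$$M_s(dx,dy)=\rho_s(dy)B(y,dx).\tag{4.2}$$

**Proof.** Fix $t>0$ and let $\sigma:=\sigma(t)$. Then $D_t=T(\sigma)$, and $G_t$ is determined by the path up to time $\sigma$. Given that path, on $\{D_t<\infty\}$, the strong Markov property of $T$ shows that the set
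$$(\mathcal R\cap[D_t,\infty))-D_t$$
has law $P_\sigma$. Its conditional law given $(G_t,D_t)$ is therefore the mixture of the $P_s$ over the conditional law of $\sigma$. The same holds given $D_t$ alone.

These two mixtures agree almost surely because $\mathcal R$ is Markov. By Theorem 3.2, the conditional law of $[\sigma]$ given $(G_t,D_t)$ is a function of $D_t$ on $\{D_t<\infty\}$.

On $\{G_t<t<D_t<\infty\}$, the law of $([\sigma],G_t,D_t)$ is
$$1(x<t<y)\,m(ds)U_s(dx)\nu_s(dy-x).$$
Let $\pi(x,y;\cdot)$ be the conditional law of $s$ given $(x,y)$ under $m(ds)M_s(dx,dy)$. The weight $w$ does not affect this conditional law. So on $\{x<t<y\}$ it agrees $M$-a.e. with a function of $y$.

Apply this to all rational $t$. For $\rho$-a.e. $y$, the map $x\mapsto\pi(x,y;\cdot)$ is $B(y,\cdot)$-a.e. constant on $[0,t)$ for every rational $t<y$, hence on $[0,y)$. Thus $s$ and $x$ are conditionally independent given $y$, which is (4.2). ∎

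### 4.2 Exponential families

In both applications, (4.2) will lead to the hypothesis of the next lemma.

**Lemma 4.2.** *Suppose there are nonzero measures $F$ on $[0,\infty)$ and $\nu$ on $\mathbb R_+$ such that, for $m$-a.e. $s$,*
$$U_s(dx)=c_se^{-\lambda_sx}F(dx),\qquad\nu_s(dz)=b_se^{-\lambda_sz}\nu(dz),\tag{4.3}$$
*with $b_s,c_s>0$ and $\lambda_s\in\mathbb R$. Then one of the following holds:*

- *$T$ is a subordinator;*
- *$T$ is equivalent to a size-biased process with $z\Pi(dz)$ proportional to $\nu(dz)$, and with the law of $Y(\lambda)$ proportional to $e^{-\lambda x}F(dx)$.*

**Proof.** *Times before $s_0$.* Suppose $s_0>0$. Weighting an infinitely divisible law on $[0,\infty)$ by $e^{-\beta x}$, with $\beta\geq0$, preserves its drift and multiplies its Lévy measure by $e^{-\beta z}$. Since $U_s=q_s$ for $s<s_0$, it follows that $\ell_s$ is a.e. constant on $(0,s_0)$, hence zero. It also follows that there is a measure $\Pi$ with
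$$\int_0^s\nu_r(dz)\,dr=e^{-\lambda_sz}\Pi(dz)\tag{4.4}$$
for a.e. $s<s_0$. Integrating $1-e^{-z}$ gives
$$s=\int(1-e^{-z})e^{-\lambda_sz}\Pi(dz).$$
So $\lambda_s$ agrees a.e. with a smooth decreasing bijection from $(0,s_0)$ onto some interval $(\lambda_*,\infty)$. With this version, (4.4) holds for all $s\in(0,s_0)$.

Differentiating (4.4) and comparing with (4.3) gives $z\Pi(dz)=c\,\nu(dz)$ for some $c>0$. Up to time $s_0$, the process $T$ is thus distributed as $Y(\lambda_s)$. Moreover, for $\lambda>\lambda_*$,
$$\mathbb Ee^{-uY(\lambda)}=\frac{\hat F(\lambda+u)}{\hat F(\lambda)},\qquad-\frac{\hat F'(\lambda)}{\hat F(\lambda)}=\mathbb EY(\lambda)=c\,\hat\nu(\lambda).\tag{4.5}$$
If $s_0=\zeta$, this is the second alternative.

*Times after $s_0$.* Now suppose $0\le s_0<\zeta$, so that $\zeta=\infty$. For $s\in I$ with $s\ge s_0$, the measure $U_s$ has infinite mass and a finite Laplace transform on $\mathbb R_+$. For $m$-a.e. such $s$, therefore, $\lambda_s$ is the abscissa of convergence of $\hat F$. So these measures $U_s$ are proportional to each other.

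In case (C),
$$\hat U_s(u)=\frac{\hat q_s(u)}{1-e^{-\Theta_{s_0}(p,u)}}\qquad(0<u\le1).$$
The probabilities $q_s$ would then coincide for a.e. $s\in[s_0,s_0+p)$, contrary to $\hat q_s(1)=e^{-s}$. So (B) holds. If $s_0=0$, then $T$ is a subordinator.

*The two regimes cannot both occur.* Suppose finally that $0<s_0<\zeta$, and write $\phi:=\phi_{s_0}$. Since $s_0$ is an atom of $m$, we may take $F=U_{s_0}$ and $\nu=\nu_{s_0}$ in (4.3). This shifts all the $\lambda_s$ by a constant. Now $F$ has infinite mass, so $\beta:=\lambda_*\ge0$.

Letting $s\uparrow s_0$ in (4.5) gives $\hat q_{s_0}(u)=\hat F(\beta+u)/\hat F(\beta)$. This is positive, so $\hat F(\beta)<\infty$ and $\beta>0$. By definition of $U_{s_0}$ we also have $\hat F=\hat q_{s_0}/\phi$. Therefore
$$\phi(u)=\frac{\hat F(\beta+u)}{\hat F(\beta)\hat F(u)}\le\frac1{\hat F(\beta)}.$$
As $\phi$ is bounded, there is no drift, $\nu$ has finite mass $N$, and $\phi=N-\hat\nu$.

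Put $\eta(dz):=c(1-e^{-\beta z})\nu(dz)$. Logarithmic differentiation and (4.5) give $\phi'(u)=\phi(u)\hat\eta(u)$ for $u>\beta$. Inverting the Laplace transforms,
$$z\,\nu(dz)+(\nu*\eta)(dz)=N\eta(dz).$$
In particular $z\,\nu(dz)\le Nc\,\nu(dz)$, so the common support of $\nu$ and $\eta$ has a finite maximum $z_*>0$. But the support of $\nu*\eta$ has maximum $2z_*$, which contradicts $\nu*\eta\le N\eta$. ∎

## 5 Proof that only two processes have a Poisson range

We prove Theorem 1.2. The "if" part is Theorem 1.1 in case (I) and is elementary in case (II). For the converse, suppose that $\operatorname{range}(T)$ is a PPP with intensity $\mu$, and pass to standard form.

### 5.1 Local finiteness

The closed range is countable, since it adds to the range only $0$, left limits at jump times, and possibly a terminal limit. So $T$ has no drift, and $\nu_s\ne0$ for $m$-a.e. $s$.

We claim that $\mu$ is finite on compact subsets of $\mathbb R_+$. Otherwise, some $x>0$ has only neighbourhoods of infinite mass, and then $x\in\mathcal R$ almost surely. Since $\mu\{x\}=0$, the point $x$ is almost surely not a value of $T$. By right continuity it must be approached by values from below. So there is a fixed time $r$ with $\mathbb P(0<T(r)<x)>0$.

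On this event, $x-T(r)$ lies in the closed range of $T(r+\cdot)-T(r)$. That set is countable and independent of $T(r)$. Also $\mathbb P(T(r)=y)\le\mu\{y\}=0$ for every $y>0$. So the event has probability zero, a contradiction.

Hence $\mathcal R=\{0\}\cup\operatorname{range}(T)$. This set is Markov, because its parts in $[0,t]$ and $(t,\infty)$ are independent and $D_t$ is a function of the latter.

### 5.2 The jumps are exponential

Define
$$F(x):=e^{\mu(1,x]}\quad(x\ge1),\qquad F(x):=e^{-\mu(x,1]}\quad(0\le x<1).$$
This is the distribution function of the measure $F(dx)=F(0)\delta_0(dx)+F(x)\mu(dx)$. Since the range is Poisson, the mean measure (4.1) of its bounded gaps equals
$$1(x<y)\,F(dx)\,\frac{\mu(dy)}{F(y)}.$$
So $B(y,dx)$ is proportional to $w(x,y)1(x<y)F(dx)$. By Proposition 4.1, for $m$-a.e. $s$ there is a measure $\tau_s$ such that
$$U_s(dx)\,\nu_s(dy-x)=1(x<y)\,F(dx)\,\tau_s(dy).\tag{5.1}$$

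Fix such an $s$ with $\nu_s\neq0$ and $U_s(\mathbb R_+)>0$. These conditions also hold $m$-a.e. Write $\bar\nu(z):=\nu_s(z,\infty)$ and $\bar\tau(y):=\tau_s(y,\infty)$. Integrating (5.1) over $y>x+z$ gives
$$\bar\nu(z)\,U_s(dx)=\bar\tau(x+z)\,F(dx)\qquad(z>0).$$
Hence $U_s$ has a finite density $g$ with respect to $F$. Using rational $z$ and right continuity, we obtain, for $F$-a.e. $x$,
$$\bar\tau(x+z)=g(x)\,\bar\nu(z)\qquad\text{for all }z>0.\tag{5.2}$$

The measure $F$ has no atoms in $\mathbb R_+$. So (5.2) holds with $g(x)>0$ for uncountably many $x$. Among these are pairs $x<x'$ with $\delta:=x'-x$ arbitrarily small, and for each pair
$$g(x)\,\bar\nu(z+\delta)=g(x')\,\bar\nu(z)\qquad(z>0).$$
Thus $\bar\nu$ never vanishes. By Lemma 2.2 and right continuity, $\log\bar\nu$ is affine. Hence
$$\nu_s(dz)=b_se^{-\lambda_sz}dz$$
for some $\lambda_s>0$. Now (5.2), with $x+z$ held fixed and large, shows that $g(x)e^{\lambda_sx}$ is $F$-a.e. constant. So (4.3) holds with $\nu(dz)=dz$.

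### 5.3 Conclusion

Apply Lemma 4.2. If $T$ is a subordinator, it has no drift and has Lévy measure $be^{-\lambda z}dz$. This is case (II).

Otherwise $T$ is equivalent to a size-biased process with $\Pi(dz)=\theta z^{-1}dz$, and necessarily $\lambda_*\ge0$. Then $Y(\lambda)$ is gamma distributed with shape $\theta$ and rate $\lambda$. So $F(dx)$ is proportional to $x^{\theta-1}dx$, which gives $\mu(dx)=\theta x^{-1}dx$. In particular the range is unbounded, which forces $\lambda_*=0$. This is case (I). ∎

Continuity in probability cannot be omitted from Theorem 1.2.

**Example 5.1.** Fix $\theta>0$, and let $\xi_1,\xi_2,\dots$ be independent. Let $\xi_k=0$ with probability $k/(k+\theta)$, and otherwise let $\xi_k$ be exponential with rate $k$. The process $T(s):=\sum_{k\ge1/s}\xi_k$ has independent increments. We check that its range is a PPP with intensity $\theta(e^x-1)^{-1}dx$.

With $\mathrm B$ the beta function,
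$$\mathbb Ee^{-uT(1/k)}=\prod_{j\ge k}\frac{j(j+\theta+u)}{(j+\theta)(j+u)}=\frac{\mathrm B(k+u,\theta)}{\mathrm B(k,\theta)}.$$
So $T(1/k)$ has density $e^{-kx}(1-e^{-x})^{\theta-1}/\mathrm B(k,\theta)$. Note also that $\prod_{j\le k}j/(j+\theta)=\theta\,\mathrm B(k+1,\theta)$.

Sum over the indices $k_1>\dots>k_n$ of the last $n$ jumps, and put $k_{n+1}:=0$. The $n+1$ largest points $x_0<\dots<x_n$ of the range then have density
$$\theta^{n+1}\frac{(1-e^{-x_0})^\theta}{e^{x_0}-1}\sum_{k_1>\dots>k_n\ge1}\ \prod_{i=1}^ne^{-(k_i-k_{i+1})x_i}=(1-e^{-x_0})^\theta\prod_{i=0}^n\frac\theta{e^{x_i}-1}.$$
This is the corresponding density for the stated PPP.

## 6 Markov ranges

### 6.1 Proof of Theorem 1.5: sufficiency

For a subordinator, $P_\sigma=P_0$, so the strong Markov property gives the result.

For a size-biased process, let $K_\lambda$ be the closure of $\{Y(\lambda'):\lambda'\ge\lambda\}$. Its maximum is $Y(\lambda)$. Weighting by $e^{-\beta Y(\lambda)}$ multiplies the intensity of the points with $\lambda_i\ge\lambda$ by $e^{-\beta z}$. Up to a translation of the first coordinate, the result is the intensity of the points with $\lambda_i\ge\lambda+\beta$. So there is a $\sigma$-finite measure $Q$ with
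$$\mathbb P(K_\lambda\in dK)=c_\lambda e^{-\lambda\max K}Q(dK).$$

Jumps are locally finite in $\lambda$, so on $\{D_t<\infty\}$ the level $t$ is passed by a jump. Let $\lambda$ be its index and $z$ its size, and let $K=\mathcal R\cap[0,t]$. By the Mecke formula, their joint law is
$$c_\lambda e^{-\lambda(\max K+z)}\,d\lambda\;1(\max K\le t<\max K+z)\,Q(dK)\,z\Pi(dz).$$
The conditional law of $\lambda$ given $(K,z)$ thus depends only on $D_t=\max K+z$. Given the path up to this jump, the law of $\mathcal R\cap[D_t,\infty)$ depends only on $(\lambda,D_t)$. So $\mathcal R$ is Markov.

### 6.2 Proof of Theorem 1.5: necessity

In standard form, either hypothesis ensures that $\nu_s\ne0$ for $m$-a.e. $s$.

For $0<s<\zeta$, the law $q_s$ has no atom. So its Lévy measure is infinite, and its support is $[\ell_s,\infty)$ by [12, Theorem 24.10]. An absolutely continuous infinitely divisible law on the line is equivalent to Lebesgue measure on its support [6]. For $m$-a.e. $s$, it follows that

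- $U_s$ is equivalent to Lebesgue measure on $(\ell_s,\infty)$;
- $\rho_s$ is equivalent to Lebesgue measure on $(e_s,\infty)$, where $e_s:=\ell_s+\inf\operatorname{supp}\nu_s$.

Take any two such times $s,s'$ that satisfy (4.2). There is then a positive finite function $f$ such that
$$U_{s'}(dx)\,\nu_{s'}(dz)=f(x+z)\,U_s(dx)\,\nu_s(dz)\qquad\text{on }\{x+z>e_s\vee e_{s'}\}.\tag{6.1}$$
Restricting to large $x$ shows that $\nu_s$ and $\nu_{s'}$ are equivalent. Since the Lévy measures of the $q_r$ are infinite, each of these equivalent measures charges every interval $(0,\varepsilon)$. So $e_s=\ell_s$.

If $\ell_s<\ell_{s'}$, the set $\{x<\ell_{s'}<x+z\}$ would be charged by the right side of (6.1) but not by the left. So $\ell_s=\ell_{s'}=:\ell$. Then (6.1) becomes
$$\frac{dU_{s'}}{dU_s}(x)\,\frac{d\nu_{s'}}{d\nu_s}(z)=f(x+z)\tag{6.2}$$
for $\nu_s$-a.e. $z$ and Lebesgue-a.e. $x>\ell$.

Given $\varepsilon>0$, choose two such values $z<z'<\varepsilon$. Then $\log f(y+z'-z)-\log f(y)$ is a.e. constant for $y>\ell+\varepsilon$. By Lemma 2.2, $f(y)$ is a.e. a multiple of $e^{-\lambda y}$ for some $\lambda$. Both factors in (6.2) are therefore exponential with this same $\lambda$.

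Keeping $s$ fixed and varying $s'$ gives (4.3), with $F=U_s$ and $\nu=\nu_s$. Lemma 4.2 completes the proof. ∎

Some assumption like the existence of densities is needed. Let $T$ jump at unit rate, by $1$ before time $1$ and by $\sqrt2$ afterwards. Then $D_t$ determines $\mathcal R\cap[0,t]$, so $\mathcal R$ is Markov, although $T$ is of neither type.

### 6.3 Proof of Corollary 1.6

Gamma SSA processes are size-biased, and the stable ones are subordinators. So both have Markov ranges, by Section 6.1.

Conversely, suppose $\mathcal R$ is Markov. If $T(1)$ is constant, we are in the case $\alpha=1$. Otherwise $T(1)$ has a density, being nondegenerate and selfdecomposable [12, Theorem 27.13], and Theorem 1.5 applies. Let $\Phi$ be the Laplace exponent of $T(1)$.

If $T$ is equivalent to a subordinator, then $\Phi(su)=\Phi(s)\Phi(u)/\Phi(1)$. So $\Phi(u)=cu^\alpha$.

Suppose instead that $T$ is equivalent to a size-biased process. Then it has no drift. By selfdecomposability, $T(s)$ has Lévy density $k(z/s)/z$, with $k$ non-increasing and right continuous. These densities differ by exponential factors, so there is a function $\gamma$ with
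$$k(rz)=k(z)e^{-\gamma(r)z}\qquad(r,z>0).$$
Hence $k>0$, and taking $z=1$ gives $\gamma(r)=\log(k(1)/k(r))$. So $\gamma(rz)=\gamma(z)+z\gamma(r)$. Exchanging $r$ and $z$ yields $(z-1)\gamma(r)=(r-1)\gamma(z)$. Thus $k(z)=\theta e^{-\lambda z}$, and $T(1)$ is gamma distributed. ∎

## 7 Self-similar processes in several dimensions

We prove Theorem 1.3. Sufficiency follows from Theorem 1.1. Suppose then that $X$ is SSA and that its range is a PPP with intensity $\mu$.

### 7.1 Reduction to a finite jump rate

By the Lévy–Itô decomposition and scaling, $X(s)$ has Gaussian covariance $s^2\Sigma$. Its jumps are $sz$ at time $s$, where the points $(s,z)$ are Poisson with intensity $s^{-1}ds\,\nu(dz)$.

If $\Sigma\ne0$ or $\nu$ is infinite, no increment of $X$ has an atom [12, Theorem 27.4]. Otherwise $X(s)$ is a drift $bs$ plus the sum of its jumps. The jump law on any time interval then has no atoms, so the only atom of $X(s')-X(s)$ is at $b(s'-s)$.

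Unless $\Sigma=0$, $b=0$ and $\nu$ is finite, we thus have $\mathbb P(X(s)=X(s'))=0$ for $s\ne s'$. By Fubini's theorem, every level set of $X$ in $[1,2]$ would then be Lebesgue null. This is impossible for a path with countable range.

So $X$ is the sum of its jumps, and $\nu=\theta\,\mathbb P(J\in\cdot)$ for some $\theta\in\mathbb R_+$ and a random vector $J\ne0$. We may assume that the support of $J$ spans $\mathbb R^d$. Let $W\overset d=X(1)$ be independent of $J$.

The law of $W$ has no atoms, since its Lévy measure is infinite. Increments have no atoms other than $0$. The Mecke formula therefore shows that the values taken at jump times are almost surely nonzero and distinct. It also gives
$$\mu=\theta\int_0^\infty\mathbb P(s(W+J)\in\cdot)\,\frac{ds}s,\qquad\mu\{r_1\le|x|\le r_2\}=\theta\log\frac{r_2}{r_1}.\tag{7.1}$$

### 7.2 The jumps lie in a half-space

Suppose there is no unit vector $\xi$ with $\xi\cdot J\ge0$ almost surely. By compactness of the sphere, there is $\varepsilon>0$ such that
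$$\mathbb P(\xi\cdot J<-\varepsilon,\ |J|<1/\varepsilon)>\varepsilon\qquad\text{for all unit vectors }\xi.$$
Let $|x|\ge\varepsilon^{-3}$ and $1\le s\le2$. On this event with $\xi=x/|x|$,
$$|x+sJ|^2\le|x|^2-2s\varepsilon|x|+s^2\varepsilon^{-2}\le|x|^2.$$
Put $R:=\varepsilon^{-3}+2/\varepsilon$. From any point of the ball $\{|x|\le R\}$, a step $sJ$ therefore stays in the ball with probability at least $\varepsilon$.

The law of $X(1)$ is nondegenerate and infinitely divisible, hence unbounded. So there are arbitrarily large $L$ with $p_L:=\mathbb P(L\le|X(1)|\le L+1)>0$. By (7.1), we may choose such an $L>R$ so that the shell $S:=\{L-R\le|x|\le L+1+R\}$ has $\mu(S)<\varepsilon\theta\log2$.

Consider the event that $L\le|X(1)|\le L+1$ and that $X$ makes exactly $n$ jumps in $(1,2]$, all landing within distance $R$ of $X(1)$. On this event the range has at least $n$ points in $S$. Hence
$$p_L\,2^{-\theta}\,\frac{(\varepsilon\theta\log2)^n}{n!}\le\mathbb P\big(\#(\operatorname{range}(X)\cap S)\ge n\big)\le\frac{\mu(S)^n}{n!}.$$
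This fails for large $n$. So $\xi\cdot J\ge0$ almost surely for some unit vector $\xi$.

### 7.3 The process stays on a ray

Since the support of $J$ spans $\mathbb R^d$, the non-decreasing SSA process $T:=\xi\cdot X$ is positive at all positive times. Describe a point $x$ of the range by its *height* $t=\xi\cdot x$ and its *direction* $x/t$.

In these coordinates, (7.1) is the product of $\theta t^{-1}dt$ and a probability measure. So the heights form a PPP with intensity $\theta t^{-1}dt$, and the directions are i.i.d. marks independent of the heights. In particular the heights are distinct, and $X$ visits the points in increasing order of height.

The pairs of consecutive points have mean measure
$$\theta\int_0^\infty\mathbb P\big((sW,s(W+J))\in\cdot\big)\,\frac{ds}s.$$
Restrict this measure to the pairs whose first height lies in $[1,e]$, and compare it with the marked Poisson description. This shows that
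$$A:=\frac W{\xi\cdot W},\qquad A':=\frac{W+J}{\xi\cdot(W+J)},\qquad\kappa:=\frac{\xi\cdot J}{\xi\cdot W}$$
are independent, with $\kappa>0$. Now
$$C:=\frac J{\xi\cdot J}=A'+\frac{A'-A}\kappa.$$
For each coordinate $i$, it follows that $\mathbb E[\arctan C_i\mid A]$ is a strictly decreasing function of $A_i$. But $C$ is independent of $A$, because $J$ is independent of $W$. So $A$ is almost surely a constant vector $v$.

By self-similarity and right continuity, $X=Tv$. By Theorem 1.1, $T$ is a positive multiple of an SSA gamma process. ∎

## 8 Historical remarks

**Scale invariant Poisson processes.** The Poisson property of the gamma range goes back, for $\theta=1$, to the extremal processes of Dwass [3]. For general $\theta$, the underlying planar point process appears in the proof of the spacings lemma by Arratia, Barbour and Tavaré [1]. The formulation for SSA processes and its converse are due to Pitman and You [10]. Their uniqueness argument compares ratios of consecutive jumps, so it needs both self-similarity and a discrete range.

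**Sampling from random closed sets.** Grouping sample points by the gaps of a random closed set is the construction of Gnedin [4]. The Poisson version on the half-line is used by Gnedin and Pitman [5]. Section 3 uses it to supply a clock that is visible in the range. For subordinators, it is classical that the range determines the Laplace exponent up to a constant factor; see Bertoin [2].

**Size-biased order and Markov functions.** When $\Pi$ is a Lévy measure and $\lambda_*=0$, the process (1.1) adds up the points of a PPP in reverse size-biased order. That construction, and the Markov property of the partial sums, are due to Perman, Pitman and Yor [9]. The sufficiency in Theorem 1.5 is essentially their result, and the contribution here is the converse. The conclusion of Proposition 4.1 is an intertwining of the kind that Rogers and Pitman [11] gave as a sufficient condition for a function of a Markov process to be Markov. Theorem 3.2 makes it necessary in the present setting. The functional equations (5.2) and (6.2) are relatives of Lukacs's characterization of the gamma law [8].

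**Cases left open.** Theorems 1.2 and 1.3 remove self-similarity and monotonicity one at a time. We have not proved that both can be removed together. Nor have we classified the Poisson ranges of non-decreasing processes with fixed discontinuities. We expect that the only further intensities there are the rescalings $\theta c\,(e^{cx}-1)^{-1}dx$ of Example 5.1.
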